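\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[unicode=true, pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{definition} \newtheorem{rem}[thm]{Remark}}
{\theoremstyle{definition} \newtheorem{defn}[thm]{Definition}}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb C}
\newcommand{\ES}{\mathcal E_S}
\newcommand{\tES}{\tilde{\mathcal E}_S}
\newcommand{\Hol}{\mathcal O_{hol}(\tilde{\mathcal E}_S)}
\newcommand{\tG}{\tilde\Gamma}

\begin{document}
\baselineskip 16pt

\title[Leading words of elliptic hyperlogarithms]{Leading words and bases of elliptic hyperlogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez and Zerbini proved that the smallest algebra of multivalued functions on a punctured elliptic curve which is
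stable under integration has two bases over the ring of regular functions: one consists of elliptic hyperlogarithms, and
the other is built from the functions $\tG$ of Broedel, Duhr, Dulat and Tancredi. We give a short and self-contained
proof of this theorem. The key point is that, after a linear substitution in the integration kernels, the second family
is triangular with respect to the first.
\end{abstract}
\maketitle

{\small \setcounter{tocdepth}{2}
\tableofcontents}

\section{Introduction}

Repeated integration of rational functions on a punctured projective line produces the hyperlogarithms (HLs), and these
form a basis, over the regular functions, of the algebra so obtained (\cite{Br}, \S5). Consider instead
$\ES=\mathcal E\smallsetminus S$, where $\mathcal E$ is a complex elliptic curve and $S$ is finite and non-empty. Repeated
integration then produces an algebra $A_{\ES}$, which contains the ring $O_S$ of regular functions on $\ES$.

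Two families of functions play the role of the HLs in this setting. The \emph{elliptic HLs} $L_w$ are the iterated
integrals of $|S|+1$ single-valued differentials, one of which has a double pole. The functions $\tG$ of \cite{BDDT}
are regularised iterated integrals of infinitely many multivalued differentials $g_n(z-a)dz$ with at most simple poles,
the $g_n$ being the coefficients of the Kronecker function. The main theorem of \cite{EZ1} (Thm.~4.27) states that
\begin{center}
\emph{both the functions $L_w$ and the products $g_1^i\cdot\tG$, $i\geq0$, form an $O_S$-basis of $A_{\ES}$}
\end{center}
(see Thm.~\ref{thm:main} below for the index sets).

In \cite{EZ1}, the assertion on the $L_w$ is deduced from the structure theory of \cite{EZ2}. The assertion on the
functions $\tG$ is established separately, over the larger differential ring $O_S[g_1]$. It requires the computation of
the cokernel of the derivation of that ring, first for one puncture and then for several (\cite{EZ1}, \S\S4.2--4.3), a
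proof that the algebra generated by the $\tG$ over that ring is stable under integration (\S4.4), and the transfer of the
cokernel computation to the fraction field (\S4.5).

The aim of this article is to prove the whole theorem without any of these ingredients. We work over $O_S$, in two steps:
\begin{itemize}
\item[(a)] The $L_w$ span $A_{\ES}$ by integration by parts, and they are independent by differentiation of a minimal
relation (Prop.~\ref{prop:HL}).
\item[(b)] Order the words $w$ by length and then lexicographically, the smallest letter $\beta$ being the one attached
to $-dg_1$. Multiplying a function by $g_1$ appends $\beta$ to its leading word. Integrating it against a suitable
kernel appends a block $\beta^ny$, where $y$ is a letter other than $\beta$ (Lems.~\ref{lem:kernels}
and~\ref{lem:rules}). Since each word can be written in exactly one way as
$$
\beta^{n_1}y_1\cdots\beta^{n_r}y_r\,\beta^i,
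$$
the second family is obtained from the first by an invertible triangular matrix.
\end{itemize}
The only facts taken for granted are the formal rules for iterated integrals (\S\ref{sect:conv}) and the classical
properties of elliptic functions, in particular of Eisenstein's functions (\S\ref{sect:background}).

\subsection{History and related work}

The theorem is due to Enriquez and Zerbini \cite{EZ1}; its first half is a case of their Thm.~A in \cite{EZ2}, which
covers all smooth affine curves. Stability under integration, with the punctures allowed to vary, had been shown in
\cite{BDDT}, \S6.

Step (a) is assembled from known arguments, which we write out in full. Lem.~\ref{lem:deRham} is classical, and its
proof is essentially that of \cite{EZ1}, Lem.~2.18. Integration by parts is the usual way of finding primitives of
hyperlogarithms (cf.\ \cite{Br,BDDT} and \cite{EZ1}, \S4.4). The proof of independence, including the use of the graded
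lexicographic order, is the argument of \cite{DDMS}, Thm.~1, whose conclusion is applied in \cite{EZ1} to the
functions~$\tG$.

Our contribution is step (b), for which we know of no earlier source. Its ingredients do have precedents. The
factorisation of words displayed above is the one which underlies Lazard elimination (see \cite{Re}). Recognising a basis
of a shuffle algebra from its leading words is the method of Radford \cite{Ra}. Splitting the exponential of $g_1$ off
the Kronecker function, so as to leave elliptic coefficients, is the device by which the elliptic KZB connection is put
in algebraic form in \cite{LR}. Other families of polylogarithms are compared in \cite{DESZ}, by means of gauge
transformations and automorphisms of free Lie algebras.

\subsection{Organisation of the article}

Step (a) occupies \S\ref{sect:HL}. In \S\ref{sect:Gamma} we define the functions $\tG$ and expand their kernels in powers
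of $g_1$. Step (b), and with it the proof of the theorem, is carried out in \S\ref{sect:basis}.

\subsection{Conventions, notation}\label{sect:conv}

The base field is $\CC$. References to \cite{EZ1} use the numbering of its arXiv version.

\subsubsection{Words}
For a set $X$, we write $X^*$ for the set of words in $X$, $\emptyset$ for the empty word, $|w|$ for the length of $w$,
and $\CC\langle X\rangle$ for the free associative algebra on $X$, which has basis $X^*$.

\subsubsection{Iterated integrals}
Let $(\omega_x)_{x\in X}$ be holomorphic differentials on a simply connected Riemann surface. Their iterated integrals
$I_w(t,z)$, $w\in X^*$, are defined by $I_\emptyset=1$ and $I_{wx}(t,z)=\int_t^zI_w(t,-)\,\omega_x$. They obey the
following standard rules (see \cite{Ch}):
\begin{gather}
I_v(t,z)\,I_w(t,z)=\sum_{s\text{ shuffle of }v\text{ and }w}I_s(t,z),\label{eq:shuffle}\\
I_w(t,z)=\sum_{w=w_1w_2}I_{w_1}(t,z_0)\,I_{w_2}(z_0,z),\qquad d_tI_{xw}(t,z)=-\omega_x(t)\,I_w(t,z).\label{eq:paths}
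\end{gather}
Here shuffles are counted with multiplicity, and the point $z_0$ is arbitrary.

\section{The minimal stable subalgebra and the elliptic hyperlogarithms}\label{sect:HL}

After fixing notation in \S\ref{sect:background}, we describe $O_S$ modulo derivatives in \S\ref{sect:deRham}, and we
deduce in \S\ref{sect:HLbasis} that the elliptic HLs form a basis of $A_{\ES}$.

\subsection{Background on elliptic curves}\label{sect:background}

Fix $\tau$ in the upper half-plane, and put $\Lambda:=\mathbb Z+\mathbb Z\tau$ and $\mathcal E:=\CC/\Lambda$. Let
$S\subset\mathcal E$ be a finite set containing the origin, and let $\tilde S\subset\CC$ be a set of representatives of
$S$ with $0\in\tilde S$. The ring $O_S$ consists of the elliptic functions with no poles outside $\tilde S+\Lambda$, and
the regular differentials on $\ES$ are the $p\,dz$ with $p\in O_S$.

Let $\tES$ be a universal cover of $\CC\smallsetminus(\tilde S+\Lambda)$, hence also of $\ES$, and fix $z_0\in\tES$.
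Functions on $\CC\smallsetminus(\tilde S+\Lambda)$ are identified with their pull-backs to $\tES$. We write $\Hol$ for
the algebra of holomorphic functions on $\tES$, and $f':=df/dz$. For a meromorphic function $f$ on $\CC$, we put
$T_af(z):=f(z-a)$.

\begin{defn}[\cite{EZ2}]
A unital subalgebra of $\Hol$ is \emph{stable} if, whenever it contains $f$, it contains $z\mapsto\int_{z_0}^zfp\,dz$ for
all $p\in O_S$. The intersection of all stable subalgebras is denoted $A_{\ES}$.
\end{defn}

For $r\geq1$, let $E_r(z):=\sum_{\lambda\in\Lambda}(z+\lambda)^{-r}$ and
$e_r:=\sum_{\lambda\in\Lambda\smallsetminus\{0\}}\lambda^{-r}$, with Eisenstein summation if $r\leq2$. The following facts
can be found in \cite{W}, Ch.~III. The function $E_r$ is meromorphic with poles in $\Lambda$, the difference $E_r-z^{-r}$
is holomorphic at $0$, and $E_r$ is elliptic for $r\geq2$. Moreover $e_1=0$, and $g_1:=E_1$ satisfies
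\begin{equation}\label{eq:g1}
g_1(z+1)=g_1(z),\qquad g_1(z+\tau)=g_1(z)-2\pi\mathrm i,\qquad g_1'=-E_2.
\end{equation}

\subsection{Regular functions modulo derivatives}\label{sect:deRham}

Consider the finite alphabet $X:=\{\beta,\star\}\sqcup(\tilde S\smallsetminus\{0\})$ and the functions
$$
u_\beta:=E_2=-g_1',\qquad u_\star:=1,\qquad u_a:=T_ag_1-g_1\quad(a\in\tilde S\smallsetminus\{0\}).
$$
They belong to $O_S$ by \eqref{eq:g1}. The $u_x\,dz$ are the differentials called $\alpha_s$ in \cite{EZ1}, \S2.5, our
letter $\beta$ standing for the index $0$ used there.

\begin{lem}\label{lem:deRham}
(a) Every $p\in O_S$ can be written as $q'+\sum_{x\in X}c_xu_x$, with $q\in O_S$ and $c_x\in\CC$.

(b) If $q$ is an elliptic function and $q'=\sum_{x\in X}c_xu_x$ with $c_x\in\CC$, then all the $c_x$ vanish.
\end{lem}

\begin{proof}
At a point $a\in\tilde S\smallsetminus\{0\}$, the function $u_a$ has residue $1$ and the other $u_x$ are holomorphic. If a
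meromorphic function $F$ on $\CC$ has elliptic derivative, then its increments under $z\mapsto z+1$ and
$z\mapsto z+\tau$ form a constant vector $\mathrm{per}(F)\in\CC^2$. By \eqref{eq:g1}, the vectors
$\mathrm{per}(z)=(1,\tau)$ and $\mathrm{per}(g_1)=(0,-2\pi\mathrm i)$ form a basis of $\CC^2$.

(a) Let $c_a$ be the residue of $p$ at $a\in\tilde S\smallsetminus\{0\}$. The elliptic function $p-\sum_ac_au_a$ has zero
residue at these points, hence also at $0$ by the residue theorem. It therefore has a meromorphic primitive $F$, with poles
in $\tilde S+\Lambda$. Choose $c_\star$ and $c_\beta$ so that $q:=F-c_\star z+c_\beta g_1$ satisfies
$\mathrm{per}(q)=0$.

(b) Taking the residue at $a\in\tilde S\smallsetminus\{0\}$ gives $c_a=0$. Hence $q-c_\star z+c_\beta g_1$ is constant,
and $\mathrm{per}(q)=0$ forces $c_\star=c_\beta=0$.
\end{proof}

\subsection{The basis of $A_{\ES}$ formed by the elliptic HLs}\label{sect:HLbasis}

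The \emph{elliptic HLs} $(L_w)_{w\in X^*}$ are the iterated integrals of the $u_x\,dz$ based at $z_0$. Thus
$$
L_\emptyset=1,\qquad L_{wx}'=u_xL_w,\qquad L_{wx}(z_0)=0.
$$
For $k\geq0$, put $M_k:=\sum_{|v|\leq k}O_SL_v$.

\begin{lem}\label{lem:parts}
For $p\in O_S$ and $w\in X^*$, every primitive of $pL_w$ lies in $\sum_{x\in X}\CC L_{wx}+M_{|w|}$.
\end{lem}

\begin{proof}
Write $p=q'+\sum_xc_xu_x$ as in Lem.~\ref{lem:deRham}(a). Then
$$
pL_w=\Big(qL_w+\sum_xc_xL_{wx}\Big)'-qL_w'.
$$
If $w=\emptyset$, then $qL_w'=0$, and its primitives are constants, which lie in $M_0$. If $w=vy$ with $y\in X$, then
$qL_w'=qu_yL_v$, and its primitives lie in $M_{|w|}$ by induction on the length.
\end{proof}

Fix a total order on $X$ whose \emph{smallest letter is $\beta$}. For $v,w\in X^*$, write $v<w$ if $|v|<|w|$, or if
$|v|=|w|$ and $v$ has the smaller letter at the leftmost position where the two words differ. This is a total order, in
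which each word has finitely many predecessors.

\begin{prop}\label{prop:HL}
The family $(L_w)_{w\in X^*}$ is an $O_S$-basis of $A_{\ES}$.
\end{prop}

\begin{proof}
The module $M:=\sum_wO_SL_w$ is a unital algebra by \eqref{eq:shuffle}, and it is stable by Lem.~\ref{lem:parts}. Any stable
subalgebra contains the $L_w$, as well as each $p\in O_S$, because $p=p(z_0)+\int_{z_0}p'\,dz$. Hence $M=A_{\ES}$.

Suppose that there is a non-trivial relation $\sum_vp_vL_v=0$ whose coefficients are elliptic functions, with arbitrary
poles. Choose it so that the largest word $w$ with $p_w\neq0$ is as small as possible, and divide by $p_w$, so that
$p_w=1$. Since $L_\emptyset\neq0$, the word $w$ is not empty. Differentiating gives the relation
$$
\sum_v\Big(p_v'+\sum_{x\in X}p_{vx}u_x\Big)L_v=0.
$$
Its coefficients vanish for $v\geq w$, hence for all $v$ by minimality. For $|v|=|w|$, this says that $p_v$ is constant.
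Now write $w=vy$ with $y\in X$. Then $p_v'=-\sum_xp_{vx}u_x$, where the $p_{vx}$ are constants and $p_{vy}=1$. This
contradicts Lem.~\ref{lem:deRham}(b).
\end{proof}

\section{The functions $\tG$ and their kernels}\label{sect:Gamma}

In \S\ref{sect:defGamma} we recall the definition of the functions $\tG$ and derive their differential equation, which is
the only property of them needed later. In \S\ref{sect:kernels} we choose a basis of the space of kernels which is adapted
to the functions $u_x$.

\subsection{Definition and differential equation}\label{sect:defGamma}

The functions $g_0=1,\,g_1,\,g_2,\ldots$ are given by the generating series
\begin{equation}\label{eq:gn}
\sum_{n\geq0}g_n\xi^n=\exp\Big(-\sum_{r\geq1}\frac{(-\xi)^r}{r}(E_r-e_r)\Big).
\end{equation}
Put
$$
J:=\{(n,a)\in\mathbb Z_{\geq0}\times\tilde S\ |\ a=0\text{ if }n=0\},\qquad \kappa(n,a):=T_ag_n.
$$
The condition in $J$ only serves to list the kernel $1$ once. For $w\in J^*$, let $I_w(t,z)$ be the iterated integrals of
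the differentials $\kappa(j)dz$, $j\in J$, on $\tES$.

Near $z=0$, the series \eqref{eq:gn} is the product of $1+\xi/z$ and a series with holomorphic coefficients, so every
$\kappa(j)$ has at most a simple pole at $0$. Let $t$ vary in a small real interval $]0,\delta[$, with a fixed lift to
$\tES$. By induction on $|w|$, the second rule in \eqref{eq:paths} shows that $t\mapsto I_w(t,z)$ is a polynomial in
$\log t$ with coefficients holomorphic at $t=0$. Hence $I_w(t,z)=P_{w,z}(\log t)+o(1)$ as $t\to0$, for a unique polynomial
$P_{w,z}$.

\begin{defn}[\cite{BDDT}; \cite{EZ1}, \S3]
For $w=(n_1,a_1)\cdots(n_r,a_r)\in J^*$, the function
$\tG(w)=\tG\left(\begin{smallmatrix}n_1&\ldots&n_r\\a_1&\ldots&a_r\end{smallmatrix};-\right)$ on $\tES$ is\footnote{The
letters are ordered as in \cite{EZ1}; the opposite convention merely reindexes the family.}
$z\mapsto P_{w,z}(0)$.
\end{defn}

\begin{lem}\label{lem:DE}
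The functions $\tG(w)$ are holomorphic, and
\begin{equation}\label{eq:DE}
\tG(\emptyset)=1,\qquad\tG(wj)'=\kappa(j)\,\tG(w)\quad(w\in J^*,\ j\in J).
\end{equation}
\end{lem}

\begin{proof}
Letting $t\to0$ in the first rule in \eqref{eq:paths}, we get
$\tG(w)=\sum_{w=w_1w_2}\tG(w_1)(z_0)\,I_{w_2}(z_0,-)$, which is holomorphic. By the same formula, $\tG(wj)$ differs by a
constant from $\sum_{w=w_1w_2}\tG(w_1)(z_0)\,I_{w_2j}(z_0,-)$, whose derivative is $\kappa(j)\tG(w)$.
\end{proof}

We extend $\kappa$ linearly to the vector space $\CC J$ with basis $J$, and $\tG$ linearly to $\CC\langle J\rangle$. Then
\eqref{eq:DE} holds for all $w\in\CC\langle J\rangle$ and $j\in\CC J$.

\subsection{Expansion of the kernels in powers of $g_1$}\label{sect:kernels}

Put $Y:=X\smallsetminus\{\beta\}$. For $n\geq0$ and $y\in Y$, define $\ell_{n,y}\in\CC J$ by
$$
\ell_{n,\star}:=(n,0),\qquad\ell_{n,a}:=(n+1,a)-(n+1,0)\quad(a\in\tilde S\smallsetminus\{0\}),
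$$
the last expression being a formal difference of two letters. These elements form a basis of $\CC J$: the inverse
substitution is $(n,0)=\ell_{n,\star}$, $(n+1,a)=\ell_{n,a}+\ell_{n+1,\star}$.

\begin{lem}\label{lem:kernels}
For $n\geq0$ and $y\in Y$, one has $\kappa(\ell_{n,y})\in\frac1{n!}u_yg_1^n+\sum_{0\leq i<n}O_S\,g_1^i$.
\end{lem}

\begin{proof}
The term $r=1$ in \eqref{eq:gn} contributes the factor $e^{\xi g_1}$. The remaining factor has the form
$1+\sum_{k\geq2}h_k\xi^k$, where the $h_k$ are elliptic with poles in $\Lambda$. Therefore
$$
g_n=\frac{g_1^n}{n!}+\sum_{k=2}^nh_k\frac{g_1^{n-k}}{(n-k)!},
$$
which settles the case $y=\star$. For $y=a$, use $T_ag_1=g_1+u_a$ and $T_ah_k\in O_S$. Modulo
$\sum_{0\leq i<n}O_Sg_1^i$, the terms with $k\geq2$ in $g_{n+1}$ and in $T_ag_{n+1}$ disappear, and so
\[
T_ag_{n+1}-g_{n+1}\equiv\frac{(g_1+u_a)^{n+1}-g_1^{n+1}}{(n+1)!}\equiv\frac{u_ag_1^n}{n!}.\qedhere
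\]
\end{proof}

\section{The basis of $A_{\ES}$ arising from the functions $\tG$}\label{sect:basis}

We establish two rules for computing leading words in \S\ref{sect:leading}, derive the theorem from them in
\S\ref{sect:main}, and illustrate the change of basis in \S\ref{sect:example}.

\subsection{Leading words}\label{sect:leading}

For $w\in X^*$, put $M_{<w}:=\sum_{v<w}O_SL_v$.

\begin{defn}
A function $f\in\Hol$ \emph{has leading word $w$} if $f\in cL_w+M_{<w}$ for some non-zero \emph{constant} $c$.
\end{defn}

Such a function belongs to $A_{\ES}$. We need two properties of the order on $X^*$:
\begin{gather}
v<w\ \Longrightarrow\ vx<wy\quad\text{for all }x,y\in X,\label{eq:ord1}\\
v_1\beta v_2\leq v_1v_2\beta\quad\text{for all }v_1,v_2\in X^*.\label{eq:ord2}
\end{gather}
The first is immediate from the definition. The second is an equality if $v_2$ is a power of $\beta$. Otherwise $v_2$
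begins with $\beta^ky$ for some $k\geq0$ and $y>\beta$; both sides then begin with $v_1\beta^k$, and the next letter is
$\beta$ on the left and $y$ on the right.

\begin{lem}\label{lem:rules}
Suppose that $f$ has leading word $w$.

(a) The function $g_1f$ has leading word $w\beta$.

(b) For $n\geq0$ and $y\in Y$, every primitive of $\kappa(\ell_{n,y})f$ has leading word $w\beta^ny$.
\end{lem}

\begin{proof}
(a) Since $g_1=g_1(z_0)-L_\beta$, the shuffle rule \eqref{eq:shuffle} gives, for any word $v$,
$$
g_1L_v=g_1(z_0)L_v-\sum_{v=v_1v_2}L_{v_1\beta v_2}.
$$
By \eqref{eq:ord2}, all the words on the right are $\leq v\beta$, and the coefficient of $L_{v\beta}$ is a negative
integer. So $g_1L_v$ has leading word $v\beta$. Applied to the words $v<w$, this shows with \eqref{eq:ord1} that
$g_1M_{<w}\subset M_{<w\beta}$. Applied to $v=w$, it then gives (a).

(b) Put $\hat w:=w\beta^n$. By (a), $g_1^nf$ has leading word $\hat w$, while $g_1^if\in M_{<\hat w}$ for $i<n$. Hence
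Lem.~\ref{lem:kernels} gives
$$
\kappa(\ell_{n,y})f\in c\,u_yL_{\hat w}+M_{<\hat w}=c\,L_{\hat wy}'+M_{<\hat w}
$$
for some constant $c\neq0$. It remains to check that the primitives of $pL_v$, for $p\in O_S$ and $v<\hat w$, lie in
$M_{<\hat wy}$, as the constants do. By Lem.~\ref{lem:parts}, they involve only the words $vx$ with $x\in X$, which are
$<\hat wy$ by \eqref{eq:ord1}, and words of length at most $|v|$, which are shorter than $\hat wy$.
\end{proof}

\subsection{The two bases of $A_{\ES}$}\label{sect:main}

\begin{thm}[\cite{EZ1}, Thm.~4.27]\label{thm:main}
Each of the families
$$
(L_w)_{w\in X^*}\qquad\text{and}\qquad
\Big(g_1^i\cdot\tG\left(\begin{smallmatrix}n_1&\ldots&n_r\\a_1&\ldots&a_r\end{smallmatrix};-\right)
\Big)_{i\geq0,\ r\geq0,\ ((n_1,a_1),\ldots,(n_r,a_r))\in J^r}
$$
is a basis of the $O_S$-module $A_{\ES}$.
\end{thm}

\begin{proof}
The first family was dealt with in Prop.~\ref{prop:HL}. The assertion on the second means that the $O_S$-linear map
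$$
O_S\otimes\CC[\xi]\otimes\CC\langle J\rangle\to\Hol,\qquad p\otimes\xi^i\otimes m\mapsto p\,g_1^i\,\tG(m),
$$
is an isomorphism onto $A_{\ES}$. This can be tested using any basis of $\CC\langle J\rangle$, and we use the monomials
in the $\ell_{n,y}$.

Cutting a word $w\in X^*$ after each of its letters other than $\beta$, we write it uniquely as
$w=\beta^{n_1}y_1\cdots\beta^{n_r}y_r\beta^i$, with $r,n_1,\ldots,n_r,i\geq0$ and $y_1,\ldots,y_r\in Y$. The family to be
tested is therefore $(F_w)_{w\in X^*}$, where
$$
F_w:=g_1^i\,\tG(\ell_{n_1,y_1}\cdots\ell_{n_r,y_r}).
$$
The function $\tG(\emptyset)=1$ has leading word $\emptyset$. In view of \eqref{eq:DE}, applying Lem.~\ref{lem:rules}(b)
$r$ times and then Lem.~\ref{lem:rules}(a) $i$ times shows that $F_w$ has leading word $w$.

For each $w$, the finite family $(F_v)_{v\leq w}$ is thus obtained from $(L_v)_{v\leq w}$ by a triangular matrix with
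entries in $O_S$ and non-zero constants on the diagonal. This matrix is invertible over $O_S$. Since $(L_w)_{w\in X^*}$ is
a basis of $A_{\ES}$, so is $(F_w)_{w\in X^*}$.
\end{proof}

The two intermediate results on which the proof in \cite{EZ1} rests (Thm.~4.20 and Prop.~4.26 there) now become
consequences.

\begin{cor}
The algebra $A_{\ES}$ is generated by $O_S[g_1]$ and the functions $\tG(w)$, $w\in J^*$, and these functions form a basis
of $A_{\ES}$ over $O_S[g_1]$.
\end{cor}

\begin{proof}
By Thm.~\ref{thm:main}, the algebra $A_{\ES}$ equals $\sum_wO_S[g_1]\,\tG(w)$. A relation between the $\tG(w)$ over
$O_S[g_1]$ expands into a relation between the $g_1^i\tG(w)$ over $O_S$, so it is trivial.
\end{proof}

\begin{rem}
The proof uses nothing about the functions $\tG$ beyond \eqref{eq:DE}. Thm.~\ref{thm:main} therefore holds for every
choice of the integration constants, and in particular for any base point and any regularisation.
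\end{rem}

\subsection{An example of the change of basis}\label{sect:example}

Let $\tilde S=\{0\}$, so that $X=\{\beta,\star\}$. The words of length two are
$\beta\beta<\beta{\star}<{\star}\beta<{\star}{\star}$, and the corresponding functions $F_w$ are, modulo $M_1$,
\begin{align*}
g_1^2&\equiv2L_{\beta\beta},&
\tG\left(\begin{smallmatrix}1\\0\end{smallmatrix};-\right)&\equiv-L_{\beta\star},\\
g_1\cdot\tG\left(\begin{smallmatrix}0\\0\end{smallmatrix};-\right)&\equiv-L_{\star\beta}-L_{\beta\star},&
\tG\left(\begin{smallmatrix}0&0\\0&0\end{smallmatrix};-\right)&\equiv L_{\star\star}.
\end{align*}

\end{document}
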